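\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\TR}{\mathbf{TR}}
\newcommand{\Sg}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\bmult}{\partial-mult}
\DeclareMathOperator{\pmult}{\epsilon-mult}

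\title[Transverse intersections by interpolation]{Counting solutions at tropically transverse points by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross and Gunn used sparse resultants to count the solutions of a square system that lie over a transverse point of its tropicalization, for algebraically closed and for real closed valued fields. We give a short proof of their theorem by linear algebra and the Nullstellensatz. It needs no resultants, completions or Hensel's lemma, and it works in every residue characteristic. The lower bound of Itenberg and Roy follows. We also give a direct proof of the comparison, due to Gross and Gunn, between four multiplicities of linear factors over the hyperfield of signs.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background}
Descartes' rule bounds the number of positive roots of a polynomial using the signs of its coefficients. Newton's polygon counts the roots of a given valuation using the valuations of the coefficients. For $n$ equations in $n$ unknowns, Itenberg and Roy \cite{IR} combined these two kinds of data to construct real systems with prescribed signs and many positive solutions. Li and Wang \cite{LW} showed that the construction is not always optimal. Gross and Gunn \cite{GG} recovered it from an exact count over valued fields, and that count is our subject.

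\subsection*{Systems of equations}
Let $K$ be a valued field. Either $K$ is algebraically closed of characteristic $0$ and $\varphi$ records the valuation of an element, or $K$ is real closed and $\varphi$ records its valuation and its sign. Prescribe the image $f=(f_1,\dots,f_n)$ of a system under $\varphi$. Let $N^\varphi_{\bm h}(f)$ be the largest number of solutions with image $\bm h$ among the systems with image $f$ and finitely many solutions. Section~\ref{sec:def} has the full definitions.

\begin{maintheorem}[{= Theorem~\ref{thm:main}; \cite[Theorem~4.6]{GG}}]\label{intro:main}
Let $f$ be transverse at the valuation of $\bm h$. If $K$ is algebraically closed, then $N^\varphi_{\bm h}(f)$ is the tropical intersection multiplicity at $\bm h$. If $K$ is real closed, it is $1$ when $\bm h$ is alternating and $0$ otherwise. In both cases every generic system with image $f$ attains this number.
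\end{maintheorem}

After rescaling, the problem is to count the solutions with unit coordinates of a system that reduces to binomials $\bm x^{\bm u_i}-\bar c_i$. Let $d=|\det(\bm u_1,\dots,\bm u_n)|$, and take $d$ monomials whose exponents represent $\Z^n/\sum\Z\bm u_i$. Our proof compares the solutions with these monomials.
\begin{itemize}
\item If there were more than $d$ solutions, a nontrivial combination of evaluations at them would kill the $d$ monomials. It would then kill every polynomial, which is impossible.
\item If a generic system had fewer than $d$ solutions, a nontrivial combination of the $d$ monomials would vanish at all of them. This relation would descend to the residue field, where there is none.
\end{itemize}
Both steps rest on one elementary lemma, Lemma~\ref{lem:basic}.

\subsection*{Earlier proofs}
The proof in \cite{GG} turns solutions into linear factors of a sparse resultant and compares these with the factors of an initial form. It then computes that initial form with a theorem of Sturmfels \cite[Theorem~4.1]{St2}. The algebraically closed case also follows from the much more general results of Osserman and Payne \cite[Corollary~5.2.4]{OP}, who use intersection theory over valuation rings, and of Rabinoff \cite{Rab}, who uses rigid analytic geometry.

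The shortest earlier approach that we know deforms the roots of the binomial system one at a time. For real or complex families with a small parameter this is done with the implicit function theorem; see \cite{St1,HS,IR} and, recently, \cite[Theorem~2.3]{Bih}. Avenda\~no and Ibrahim \cite{AI} do it over complete discretely valued fields with the multivariate Hensel lemma. The fields in Theorem~\ref{intro:main} need not be complete. For them that lemma takes more work, such as Zariski's main theorem or descent from a complete extension \cite{Kuh,ALN}. The approach also requires the roots of the reduced system to be simple, so it misses the cases of Theorem~\ref{intro:main} in which the residue characteristic divides $d$.

\begin{example*}
Suppose that $\nu(2)=1$, and consider the polynomials $a+bx+cx^2$ with $\nu(a)=\nu(c)=0$ and $\nu(b)=1$. The point $0$ is transverse of multiplicity $2$, and the reduction $\bar a+\bar cx^2$ always has a double root. A generic member of the family has two roots, but $(1+x)^2$ has only one.
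\end{example*}

Our argument never approximates a root, so neither difficulty arises. Besides the Nullstellensatz, the only outside fact it uses is that a generic square system has finitely many solutions, all simple. This is also used in \cite{GG}.

The ingredients have precedents. Monomial bases attached to mixed cells are due to Pedersen and Sturmfels \cite{PS}. Lemma~\ref{lem:basic}(b) is the classical exchange argument for regular sequences, and it supplies the flatness that also underlies \cite{OP}. Proposition~\ref{prop:upper} is an argument of Nakayama type, and Lemma~\ref{lem:descent} is in the spirit of the treatment of zero-dimensional initial ideals in \cite[Section~3.4]{MS}. We follow \cite{GG} in using conjugation for the real case and model theory for the bound of Itenberg and Roy.

\subsection*{Linear factors}
Gross and Gunn also compare four ways of counting the linear factors of a polynomial with given signs. Their proof goes through enriched tropical hypersurfaces and, for conics, a list of cases. Section~\ref{sec:factors}, which is independent of the proof of Theorem~\ref{intro:main}, avoids both.

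\begin{maintheorem}[{= Theorem~\ref{thm:factors}; \cite[Section~3]{GG}}]
If $f\in\Sg[\bm x]$ is dense and $l\in\Sg[\bm x]$ has degree $1$, then
\[
\pmult_l(f)\le\mult^{\sgn}_l(f)\le\mult^{\Sg}_l(f)\le\bmult_l(f).
\]
The four numbers agree when $f$ has degree two in two variables.
\end{maintheorem}

\subsection*{Notation}\hfill

\noindent
\begin{tabular}{ll}
$\Sg,\ \T,\ \TR$ & Sign, tropical and tropical real hyperfields\\
$\nu,\ \cO,\ \kappa$ & Valuation, valuation ring and residue field of $K$\\
$\bar a$ & Reduction of $a$ to the residue field\\
$K^{\mathrm{alg}}$ & Algebraic closure of $K$\\
$Z(g)$ & Solutions of $g_1=\dots=g_n=0$ in the torus $((K^{\mathrm{alg}})^*)^n$
\end{tabular}

\section{Valued fields and hyperfields}\label{sec:def}

Let $K$ be a field with a surjective valuation $\nu\colon K^*\to\R$. We consider two cases.
\begin{itemize}
\item[(C)] $K$ is algebraically closed of characteristic $0$. We put $H=\T$, whose group of units is $H^*=\R$, and $\varphi=\nu$.
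\item[(R)] $K$ is real closed, and $0<a<b$ implies $\nu(a)\ge\nu(b)$. We put $H=\TR$, whose group of units is $H^*=\{\pm t^\gamma:\gamma\in\R\}$, and $\varphi(a)=\sgn(a)t^{\nu(a)}$.
\end{itemize}
We also write $\nu$ for the projection $H^*\to\R$. The addition of $H$ is not needed before Section~\ref{sec:factors}.

\begin{definition}
Let $f=(f_1,\dots,f_n)$ be nonzero polynomials in $H[x_1,\dots,x_n]$, and let $\bm h\in(H^*)^n$. A \emph{lift} of $f$ is a system $g$ over $K$ with the same supports whose coefficients are sent by $\varphi$ to those of $f$. We set
\begin{align*}
n_{\bm h}(g)&=\bigl|\{\bm p\in Z(g)\cap(K^*)^n:\varphi(\bm p)=\bm h\}\bigr|,\\
N^\varphi_{\bm h}(f)&=\max\{n_{\bm h}(g): g\text{ is a lift of }f\text{ and }Z(g)\text{ is finite}\}.
\end{align*}
The numbers $N^{\sgn}_{\bm h}$ are defined in the same way from the sign map of a real closed field.
\end{definition}

\begin{definition}
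The \emph{weight} of a term $a\bm x^{\bm m}$ at $\bm w\in\R^n$ is $\nu(a)+\langle\bm m,\bm w\rangle$. The terms of least weight in a polynomial are its \emph{initial terms}. The tropical hypersurface $V(f_i)$ is the set of points at which $f_i$ has at least two initial terms.

The system $f$ is \emph{transverse} at $\bm w\in\bigcap V(f_i)$ if each $f_i$ has exactly two initial terms there, with exponents $\bm s_i$ and $\bm t_i$, and the vectors $\bm u_i=\bm s_i-\bm t_i$ are linearly independent. Suppose this holds and $\nu(\bm h)=\bm w$. In case (C) we put
\[
m(\bm h)=|\det(\bm u_1,\dots,\bm u_n)|.
\]
In case (R) we call $\bm h$ \emph{alternating} if, for every $i$, the two initial terms of $f_i$ have opposite signs when evaluated at $\bm h$. We put $m(\bm h)=1$ if $\bm h$ is alternating and $m(\bm h)=0$ if not. At points outside $\bigcap V(f_i)$ we regard $f$ as transverse, with $m(\bm h)=0$.
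\end{definition}

\begin{remark}
Characteristic $0$ is assumed in the lemmas from which \cite[Theorem~4.6]{GG} is deduced. It is necessary, since $a+bx^p$ has a single root in characteristic $p$. Remark~\ref{rem:charp} gives the count that holds in all characteristics.
\end{remark}

The following standard fact fixes the meaning of \emph{generic}.

\begin{lemma}\label{lem:generic}
For all $g$ in a nonempty Zariski open subset of the space of systems with the supports of $f$, the set $Z(g)$ is finite and $g_1,\dots,g_n$ generate a radical ideal of $K^{\mathrm{alg}}[\bm x^{\pm1}]$. This open set contains lifts of $f$.
\end{lemma}

\begin{proof}
The pairs $(g,\bm p)$ with $\bm p\in Z(g)$ form a vector bundle over the torus. It is a smooth variety of the same dimension as the space of systems. In characteristic $0$, a morphism from a smooth variety is smooth over a nonempty open subset of its target \cite[Corollary~III.10.7]{Har}. So the general fibre of $(g,\bm p)\mapsto g$ is finite and reduced. The lifts of $f$ form a product of infinite subsets of $K$, which is Zariski dense.
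\end{proof}

\section{Perturbed binomial systems}\label{sec:core}

In this section $K$ is any algebraically closed field with a nontrivial valuation $\nu\colon K^*\to\R$. Let $R=\cO[x_1^{\pm1},\dots,x_n^{\pm1}]$, fix $\pi\in K^*$ with $\nu(\pi)>0$, and let $g_1,\dots,g_n\in R$ satisfy
\begin{equation}\label{eq:normal}
g_i\equiv\bm x^{\bm u_i}-c_i\pmod{\pi R},\qquad c_i\in\cO^*,\qquad d\coloneqq|\det(\bm u_1,\dots,\bm u_n)|\ne0.
\end{equation}
Let $I=(g_1,\dots,g_n)\subseteq R$, and let $\bar I$ be its image in $\kappa[\bm x^{\pm1}]$. Let $B$ be a set of $d$ monomials whose exponents represent the cosets of $L=\sum\Z\bm u_i$ in $\Z^n$. We want to count
\[
S=Z(g)\cap(\cO^*)^n.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item[]
\item $B$ is a basis of $R/(I+\pi R)$ over $\cO/\pi\cO$, and hence a basis of $\kappa[\bm x^{\pm1}]/\bar I$ over $\kappa$.
\item If $F\in R$ and $\pi F\in I$, then $F\in I$.
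\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_i=\bm x^{\bm u_i}$ and $I_i=(g_1,\dots,g_i)$. The ring $R/\pi R$ is free with basis $B$ over $(\cO/\pi\cO)[y_1^{\pm1},\dots,y_n^{\pm1}]$, and in it $g_i=y_i-c_i$. So $R/(I_i+\pi R)$ is free with basis $B$ over $(\cO/\pi\cO)[y_{i+1}^{\pm1},\dots,y_n^{\pm1}]$. For $i=n$ this is (a). For $i<n$ it shows that $g_{i+1}$ is not a zero divisor modulo $I_i+\pi R$, because $y_{i+1}-c_{i+1}$ is monic.

We prove (b) for each $I_i$ by induction, starting from $I_0=0$. Suppose that $\pi F\equiv Gg_{i+1}\pmod{I_i}$. By the last observation, $G\equiv\pi G'\pmod{I_i}$ for some $G'\in R$. Then $\pi(F-G'g_{i+1})\in I_i$, so $F-G'g_{i+1}\in I_i$ and $F\in I_{i+1}$.
\end{proof}

\subsection{At most \texorpdfstring{$d$}{d} solutions}

\begin{proposition}\label{prop:upper}
We have $|S|\le d$.
\end{proposition}

\begin{proof}
Suppose that $\bm p_0,\dots,\bm p_d\in S$ are distinct. Solving $d$ linear equations in $d+1$ unknowns, we find $a_0,\dots,a_d\in\cO$, not all zero, such that
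\[
\lambda\colon R\to\cO,\qquad F\mapsto\sum_j a_jF(\bm p_j)
\]
vanishes on $B$. It also vanishes on $I$, so Lemma~\ref{lem:basic}(a) gives $\lambda(R)=\pi\lambda(R)$. Thus $\lambda(R)\subseteq\pi^N\cO$ for all $N$, and $\lambda=0$. Applying $\lambda$ to a polynomial that vanishes at all the points except $\bm p_j$, we get $a_j=0$ for each $j$, a contradiction.
\end{proof}

\subsection{At least \texorpdfstring{$d$}{d} solutions}

\begin{lemma}\label{lem:descent}
Suppose that $Z(g)$ is finite and that $F\in R$ vanishes on $S$. Then $\bar F^e\in\bar I$ for some $e\ge1$. If $IK[\bm x^{\pm1}]$ is radical, we can take $e=1$.
\end{lemma}

\begin{proof}
For each $\bm p\in Z(g)\setminus S$ there is a monomial $y=x_j^{\pm1}$ with $\nu(y(\bm p))<0$. The element $1-y/y(\bm p)$ of $R$ vanishes at $\bm p$ and reduces to $1$. Let $G$ be the product of these elements. Then $FG$ vanishes on all of $Z(g)$. By the Nullstellensatz, $(FG)^e\in IK[\bm x^{\pm1}]$ for some $e$, with $e=1$ in the radical case. Clearing denominators, we have $\pi^N(FG)^e\in I$ for some $N$. So $(FG)^e\in I$ by Lemma~\ref{lem:basic}(b), and the claim follows because $\bar G=1$.
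\end{proof}

\begin{proposition}\label{prop:count}
Suppose that $Z(g)$ is finite.
\begin{enumerate}[label=(\alph*)]
\item If $IK[\bm x^{\pm1}]$ is radical, then $|S|=d$.
\item If $\kappa$ has characteristic $0$, then $|S|=d$, and reduction is a bijection from $S$ to $Z(\bar g)=\{\bm q\in(\kappa^*)^n:\bm q^{\bm u_i}=\bar c_i\text{ for all }i\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $|S|<d$, some nonzero $K$-linear combination $F$ of $B$ vanishes on $S$. Scale it so that $F\in R$ and $\bar F\ne0$. Lemma~\ref{lem:descent} gives $\bar F\in\bar I$, contrary to Lemma~\ref{lem:basic}(a). So $|S|=d$ by Proposition~\ref{prop:upper}.

(b) Suppose that $\bm q\in Z(\bar g)$ is not the reduction of a point of $S$. For each $\bm p\in S$ choose $j$ with $\bar p_j\ne q_j$, and let $F$ be the product of the polynomials $x_j-p_j$. Then $F$ vanishes on $S$ and $\bar F(\bm q)\neq0$, contrary to Lemma~\ref{lem:descent}. So reduction is surjective.

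The points of $Z(\bar g)$ are the extensions to $\Z^n$ of the character $L\to\kappa^*$ given by $\bm u_i\mapsto\bar c_i$. There are $[\Z^n:L]=d$ of them, as $\kappa$ is algebraically closed of characteristic $0$. Since $|S|\le d$, reduction is bijective.
\end{proof}

\section{Systems of equations over hyperfields}

\subsection{Tropically transverse intersections}

\begin{theorem}\label{thm:main}
In case \textup{(C)} or \textup{(R)}, let $f$ be transverse at $\nu(\bm h)$. Then
\[
N^\varphi_{\bm h}(f)=m(\bm h),
\]
and $n_{\bm h}(g)=m(\bm h)$ for every generic lift $g$. If $\kappa$ has characteristic $0$, as it does in case \textup{(R)}, then $n_{\bm h}(g)=m(\bm h)$ for every lift with $Z(g)$ finite.
\end{theorem}

\begin{proof}
Generic lifts exist by Lemma~\ref{lem:generic}. Let $g$ be any lift with $Z(g)$ finite. If some $f_i$ has a single initial term at $\nu(\bm h)$, then $g_i$ has no zero of that valuation, and $n_{\bm h}(g)=0=m(\bm h)$.

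Otherwise choose $\bm\xi\in(K^*)^n$ with $\varphi(\bm\xi)=\bm h$. The valuations of the coefficients of $g_i(\xi_1x_1,\dots,\xi_nx_n)$ are the weights of the terms of $f_i$ at $\nu(\bm h)$. Divide this polynomial by its coefficient of $\bm x^{\bm s_i}$ and then by $\bm x^{\bm t_i}$, and call the result $g_i$ again. The new system has the form \eqref{eq:normal} for any $\pi$ of sufficiently small positive valuation. We must count its solutions whose coordinates are units in case (C), and positive units in case (R).

In case (C) there are at most $d=m(\bm h)$ of these by Proposition~\ref{prop:upper}. By Proposition~\ref{prop:count} there are exactly $d$ if the lift is generic or $\kappa$ has characteristic $0$.

In case (R), the point $\bm h$ is alternating exactly when all $c_i$ are positive. By compatibility, the sign of a unit depends only on its residue, and this orders $\kappa$. The group $\kappa_{>0}$ is torsion-free and divisible, so it is a $\Q$-vector space. Hence the equations $\bm q^{\bm u_i}=\bar c_i$ have exactly one solution in $\kappa_{>0}^n$ if all $c_i$ are positive, and none otherwise.

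Extend $\nu$ to $K^{\mathrm{alg}}=K(\sqrt{-1})$ by
\[
\nu(a+b\sqrt{-1})=\min\{\nu(a),\nu(b)\}=\tfrac12\nu(a^2+b^2).
\]
The residue field is $\kappa(\sqrt{-1})$, and reduction commutes with conjugation. Over $K^{\mathrm{alg}}$, the bijection $S\to Z(\bar g)$ of Proposition~\ref{prop:count}(b) therefore matches the points fixed by conjugation on the two sides. It preserves their signs, so $S$ has exactly $m(\bm h)$ positive points.
\end{proof}

\begin{remark}
If $f$ is transverse everywhere, then $\bigcap V(f_i)$ is finite. Applying Proposition~\ref{prop:upper} over $K^{\mathrm{alg}}$ at each of its points shows that $Z(g)$ is finite for every lift. In residue characteristic $0$, the count then holds for all lifts.
\end{remark}

\begin{remark}
As in \cite{GG}, our transverse points have binomial initial forms. In case (C) one may also allow further initial terms on the segments from $\bm t_i$ to $\bm s_i$. Write $\bm u_i=k_i\bm v_i$ with $\bm v_i$ primitive and $k_i>0$, and put $y_i=\bm x^{\bm v_i}$. Modulo $\pi$, the rescaled $g_i$ is a monic polynomial of degree $k_i$ in $y_i$ with unit constant term. Let $B$ consist of the $d$ monomials $\bm x^{\bm b}y_1^{j_1}\cdots y_n^{j_n}$, where $\bm b$ runs over representatives of $\Z^n/\sum\Z\bm v_i$ and $0\le j_i<k_i$. Division by these monic polynomials gives Lemma~\ref{lem:basic} as before. Propositions~\ref{prop:upper} and~\ref{prop:count}(a) use nothing else about $g$, so again $N^\varphi_{\bm h}(f)=d$ and generic lifts attain it.
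\end{remark}

\begin{remark}\label{rem:charp}
In Section~\ref{sec:core}, if $Z(g)$ is finite, then $S$ has $d$ points counted with multiplicity, in any characteristic. To see this, let $Q$ be the product of the local rings of $K[\bm x^{\pm1}]/(g)$ at the points of $S$. A linear form on $Q$ is a combination of finitely many Taylor coefficients at these points, so after scaling it maps $R$ into $\cO$. The proof of Proposition~\ref{prop:upper} then shows that $B$ spans $Q$. If $F\in R$ is zero in $Q$ and $G$ is as in Lemma~\ref{lem:descent}, then $FG^e\in IK[\bm x^{\pm1}]$ for large $e$, and so $\bar F\in\bar I$. Hence $B$ is also linearly independent in $Q$, and $\dim Q=d$.
\end{remark}

\subsection{The bound of Itenberg and Roy}

\begin{corollary}[{\cite{IR}, \cite[Corollary~4.8]{GG}}]
Let $f$ be a system over $\TR$ that is transverse everywhere, let $f^{\sgn}$ be its system of signs, and let $\bm\sigma\in\{\pm1\}^n$. Over every real closed field,
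\[
N^{\sgn}_{\bm\sigma}(f^{\sgn})\ge\sum_{\sgn(\bm h)=\bm\sigma}m(\bm h).
\]
\end{corollary}

\begin{proof}
Call the sum $M$. The field of real Hahn series with real exponents falls under case (R). By Theorem~\ref{thm:main}, a generic lift $g$ over it has at least $M$ solutions of sign $\bm\sigma$. Let $D=|Z(g)|$. The existence of a system with signs $f^{\sgn}$, at least $M$ solutions of sign $\bm\sigma$, and at most $D$ solutions in the torus over the algebraic closure is a first-order statement about ordered fields. By Tarski's theorem, all real closed fields satisfy the same such statements \cite[Section~3.3]{Mar}.
\end{proof}

\section{Linear factors over the hyperfield of signs}\label{sec:factors}

\subsection{The four multiplicities}
In $\Sg=\{0,\pm1\}$ we have $a\boxplus0=a\boxplus a=\{a\}$ and $1\boxplus(-1)=\Sg$. We need two properties of hypersums in $\TR$. No element of a hypersum has smaller valuation than all the summands. If one summand has smaller valuation than all the others, the hypersum consists of that summand alone.

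For polynomials over a hyperfield, $F\in G\cdot G'$ means that each coefficient of $F$ lies in the hypersum given by the usual product formula. Degrees add in such a product. A \emph{chain of length $k$} for $F$ is a sequence of relations
\[
F=F_0,\qquad F_{j-1}\in L_j\cdot F_j\quad(1\le j\le k).
\]
A polynomial $f$ is \emph{dense} if all monomials of degree at most $\deg f$ occur in it. A polynomial over $\TR$ is \emph{strictly convex} if each of its terms is initial on some nonempty open subset of $\R^n$.

\begin{definition}[\cite{GG}]
Let $f,l\in\Sg[\bm x]$ with $\deg l=1$.
\begin{itemize}
\item $\mult^{\Sg}_l(f)$ is the greatest length of a chain for $f$ with all $L_j=l$.
\item $\mult^{\sgn}_l(f)$ is the greatest length of a chain over $\R$ in which $F$ has signs $f$ and each $L_j$ has signs $l$.
\item $\pmult_l(f)$ is the greatest length of a chain over $\TR$ in which $F$ is strictly convex with signs $f$ and each $L_j$ has signs $l$.
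\item $\bmult_l(f)$ is the least value of $\mult^{\Sg}$ obtained by homogenizing $f$ and $l$ and setting one variable equal to $0$.
\end{itemize}
\end{definition}

\subsection{Comparing the multiplicities}

\begin{theorem}\label{thm:factors}
If $f$ is dense and $l$ has degree $1$, then
\[
\pmult_l(f)\le\mult^{\sgn}_l(f)\le\mult^{\Sg}_l(f)\le\bmult_l(f),
\]
with equality throughout if $f$ has degree two in two variables.
\end{theorem}

\begin{proof}
A chain remains a chain when we take signs, homogenize, or set a variable to $0$. This gives the second and third inequalities.

For the first, take a chain over $\TR$ as in the definition of $\pmult$. Regard $t$ as a positive real parameter and form the ordinary product $P=L_1\cdots L_kF_k$. For $\bm w$ outside finitely many hyperplanes, each $L_j$ and $F_j$ has a single initial term. These terms multiply, both in ordinary products and over $\TR$, so $P$ and $F$ have the same unique initial term at $\bm w$. By strict convexity, every term $\pm t^\gamma\bm x^{\bm m}$ of $F$ arises in this way. The coefficient of $\bm x^{\bm m}$ in $P$ is therefore $\pm t^\gamma$ plus higher powers of $t$. No other monomials occur in $P$, since $\deg P=\deg f$ and $f$ is dense. So for small $t$ the real polynomial $P$ has signs $f$ and has $k$ factors with signs $l$.

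Now let $f$ have degree two in two variables. We show that $\pmult_l(f)\ge\bmult_l(f)$, and may assume that $\bmult_l(f)\ge1$. In homogeneous form,
\[
f=\sum_{i=0}^2a_ix_i^2+\sum_{i<j}b_{ij}x_ix_j,\qquad a_i\in\{\pm1\},\quad b_{ij}=b_{ji}\in\{\pm1\}.
\]
Each $x_i$ occurs in $l$, since otherwise no restriction of $l$ could divide a polynomial of degree two containing $x_i^2$. After changing signs of variables, $l=x_0+x_1+x_2$. The only possible quotient of $a_ix_i^2+b_{ij}x_ix_j+a_jx_j^2$ by $x_i+x_j$ is $a_ix_i+a_jx_j$. Hence $b_{ij}\in\{a_i,a_j\}$ for all pairs, and $\bmult_l(f)=1$ unless $a_0=a_1=a_2$, in which case it is $2$.

Choose distinct reals $\gamma_0,\gamma_1,\gamma_2$ such that $b_{ij}=a_i$ whenever $\gamma_i<\gamma_j$. This prescribes the order only of the pairs with $a_i\ne a_j$. There are at most two such pairs, so the prescriptions contain no cycle and can be met. Over $\TR$, the product
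\[
(x_0+x_1+x_2)\,(a_0t^{\gamma_0}x_0+a_1t^{\gamma_1}x_1+a_2t^{\gamma_2}x_2)
\]
is then a single polynomial with signs $f$. It is strictly convex because $\min\{\gamma_i,\gamma_j\}<(\gamma_i+\gamma_j)/2$. So $\pmult_l(f)\ge1$. If $a_0=a_1=a_2$, the second factor has signs $\pm l$, and $\pmult_l(f)\ge2$.
\end{proof}

\end{document}
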